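\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem~\ref{t:degree}}
\newtheorem*{theoremB}{Theorem~\ref{t:transfer}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Transferring Nonnegativity on Surfaces]%
  {A Short Proof of the Transfer Theorem\\ for Nonnegativity on Real Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

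\begin{abstract}
  We give a short proof of the theorem of Blekherman, Sinn, Smith, and Velasco
  that transfers nonnegativity from a divisor $D$ to a divisor $E$ on a real
  projective surface. We deduce it from a more general criterion, which
  compares one dimension with one intersection number and assumes no
  cohomological vanishing. The original proof tacitly uses $D^2>0$, and we
  show that the theorem is false without this hypothesis.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Overview}

\noindent
An identity $fg=s$, with $s$ a sum of squares, ties the sign of $f$ to the
sign of the multiplier $g$. For every nonnegative ternary form $f$ of degree
at least $4$, Hilbert~\cite{Hil93} found such an identity with
$\deg g=\deg f-4$. Blekherman, Sinn, Smith, and Velasco~\cite{BSSV} extended
this descent from the plane to other real projective surfaces, and their
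transfer theorem underlies their degree bounds on toric, del Pezzo, and ruled
surfaces. Its proof rests on two preparatory sections about decompositions of
linear functionals into point evaluations and about the differential geometry
of quadratic forms of corank~$1$.

We replace those sections with two dimension counts on a curve. The first
shows that, on a curve without real points, any linear functional annihilates
some $a^2+b^2$ as soon as $a$ and $b$ range over a large enough space of
sections. This already produces multipliers. The second is a classical count
of Castelnuovo, and it shows that the hypotheses in \cite{BSSV} make the space
large enough.

\subsection*{Main results}

Throughout, $X$ is a geometrically-integral projective surface over $\RR$ that
is \emph{totally real}, so $X(\RR)$ is Zariski dense. It may be singular.
Divisors on $X$ are Cartier and defined over $\RR$. We abbreviate
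$H^i(X,\sO_X(D))$ to $H^i(X,D)$, write $h^i(X,D)$ for its dimension, and call
$D$ \emph{free} if $\sO_X(D)$ is globally generated. The sign of
$f\in H^0(X,2D)$ at a real point is the sign of $f/e^2$ for any local
generator $e$ of $\sO_X(D)$. Following \cite{BSSV}, we say that $E$
\emph{supports multipliers} for $D$ when each nonnegative $f\in H^0(X,2D)$
admits a nonzero $g\in H^0(X,2E)$ for which $fg$ is a sum of squares of
elements of $H^0(X,D+E)$.

Our basic result is a numerical criterion.

\begin{theoremA}
  Let $D$ and $E$ be divisors on $X$ such that $D$ is free, $D^2>0$, and
  $H^0(X,D+E)\neq0$. If
  \[
    h^0(X,D+E)\geqslant D\cdot(D+E)+2 \, ,
  \]
  then $E$ supports multipliers for $D$.
\end{theoremA}

It implies the transfer theorem \cite[Theorem~4.2]{BSSV}.

\begin{theoremB}
  Let $D$ and $E$ be divisors on $X$ such that $D$ is free, $D^2>0$, the sum
  $D+E$ is very ample, and $h^0(X,E-D)=h^1(X,D+E)=h^1(X,2E)=0$. If
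  \[
    h^0(X,D+E)>1+\left\lceil
      \frac{h^0(X,2D+2E)-h^0(X,2E)-h^0(X,D+E)-h^1(X,E-D)}{2}\right\rceil ,
  \]
  then $E$ supports multipliers for $D$.
\end{theoremB}

The condition $D^2>0$ is not printed in \cite{BSSV}, but it cannot be omitted.
Example~\ref{e:counter} satisfies every printed hypothesis and has
$H^0(X,2E)=0$, so it has no multipliers at all. The original proof uses the
condition when it takes a general curve in $|2D|$ to be geometrically
integral, which for a free divisor happens exactly when $D^2>0$. Thus
Theorem~\ref{t:transfer} covers every case reached by that proof, including
the divisors in the toric, del Pezzo, and ruled applications.
Remark~\ref{r:pencil} gives a valid substitute when $D^2=0$.

On toric surfaces, Theorem~\ref{t:degree} says that a lattice polygon $Q$
supports multipliers for a lattice polygon $P$ whenever $Q$ has more lattice
points than the interior of $P$; see Corollary~\ref{c:toric}.

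\subsection*{Relationship with earlier work}

The outline of our argument comes from \cite{BSSV} and its predecessor
\cite{BSV19}: perturb $f$, restrict to the curve $f=0$, and separate the sums
of squares on this curve from the origin. The idea of spending one conjugate
pair of points to create a kernel for the separating functional is also due to
\cite[\S3]{BSSV}. There, the functional is next decomposed into point
evaluations along the hyperplane section defined by the kernel. That section
has to be reduced and in linearly general position, and arranging this takes
the transversality and perturbation arguments in
\cite[Lemmas~2.2, 3.1, and 3.2]{BSSV}.

Our contribution is to bound the dimension of a positive definite subspace in
terms of the degree of the curve. For this bound, any section in the kernel
will do, whatever its zeros are, so the functional is neither perturbed nor
decomposed. General position enters only afterwards, to compare two
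inequalities, and the hyperplane used there is unrelated to the functional.

The remaining ingredients are classical. Splitting a divisor into conjugate
halves to produce a sum of two squares is a standard device on real curves;
compare with \cite{Witt}. Lemma~\ref{l:cast} is due to Castelnuovo; see
\cite[\S III.2]{ACGH}. Passing from general forms to all forms by a limit goes
back to \cite{Hil93}, and our proof that the sums of squares form a closed
cone follows \cite[Proposition~2.5]{BSV19}. For ternary sextics, Coleman and
Pasechnik~\cite{CP} recently gave a different proof of Hilbert's multiplier
theorem, using extreme forms with ten real zeros.

\subsection*{Structure of the paper}

Section~\ref{s:curves} contains the two dimension counts.
Section~\ref{s:surfaces} proves both theorems and discusses the case $D^2=0$.
Beyond elementary convexity and sheaf cohomology, these proofs quote only the
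Bertini Theorem and the General Position Theorem, both of which are also used
in \cite{BSSV}. Section~\ref{s:toric} specializes the numerical criterion to
polygons.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two Inequalities for Curves}
\label{s:curves}

\noindent
This section proves one inequality for real curves and one for complex curves.
The degree of a line bundle on a real curve $C$ is computed on the
complexification $C_\CC$.

\begin{lemma}
  \label{l:half}
  Let $C$ be a nonsingular irreducible projective curve over $\RR$ with no
  real points, let $L$ be a line bundle on $C$, and let $V$ be a nonzero
  linear subspace of $H^0(C,L)$. If a linear functional
  $\ell\colon H^0(C,L^2)\to\RR$ satisfies $\ell(a^2)>0$ for all nonzero
  $a\in V$, then $\dim V\leqslant\frac12\deg L+1$.
\end{lemma}

\begin{proof}
  Set $W:=H^0(C,L)$. Since $W\neq0$, there is a point $q\in C(\CC)$ for which
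  $W_q:=\{c\in W\mid c(q)=0\}$ is a proper subspace of $W$. The linear map
  $W\to W_q^*$ sending $h$ to the functional $c\mapsto\ell(hc)$ cannot be
  injective, so some nonzero $h\in W$ satisfies $\ell(h\,W_q)=0$.

  Conjugation preserves the divisor of zeros of $h$ on $C_\CC$ and fixes no
  point. Hence, this divisor equals $Z+\overline{Z}$ for an effective divisor
  $Z$ of degree $\frac12\deg L$. Vanishing along $Z+q$, with multiplicities,
  imposes at most $\frac12\deg L+1$ linear conditions on the complex vector
  space $V\otimes_\RR\CC$.

  Suppose that $\dim V>\frac12\deg L+1$. There are then $a,b\in V$, not both
  zero, such that $a+\ii b$ vanishes along $Z+q$. Its conjugate $a-\ii b$
  vanishes along $\overline{Z}$, so $a^2+b^2$ vanishes along
  $Z+\overline{Z}+q$. The real rational section $c:=(a^2+b^2)/h$ of $L$
  therefore has no poles and vanishes at $q$. In other words, $c\in W_q$, and
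  we reach the contradiction
  \[
    0<\ell(a^2)+\ell(b^2)=\ell(hc)=0 \, . \qedhere
  \]
\end{proof}

The second inequality is needed only to pass from Theorem~\ref{t:degree} to
Theorem~\ref{t:transfer}. It relies on the General Position Theorem
\cite[p.~109]{ACGH}: a general hyperplane meets an integral, nondegenerate,
possibly singular curve of degree $d$ in $\PP^n_\CC$ in $d$ distinct points,
any $n$ or fewer of which are linearly independent.

\begin{lemma}[Castelnuovo]
  \label{l:cast}
  A very ample line bundle $L$ on an integral complex projective curve $Y$
  satisfies
  \[
    h^0(Y,L^2)-h^0(Y,L)\geqslant\min\bigl\{\deg L,\;2h^0(Y,L)-3\bigr\} \, .
  \]
\end{lemma}

\begin{proof}
  Embed $Y$ in $\PP^n$ by $L$, where $n:=h^0(Y,L)-1$. Choose a set $\Gamma$ of
  $\min\{\deg L,2n-1\}$ zeros of a general section $t\in H^0(Y,L)$. Given
  $p\in\Gamma$, divide the other points of $\Gamma$ into two sets of size at
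  most $n-1$. By general position, each set lies on a hyperplane missing $p$,
  so some quadric contains every point of $\Gamma$ except $p$. It follows that
  the evaluation map $H^0(Y,L^2)\to\CC^\Gamma$ is surjective. Its kernel
  contains the subspace $t\cdot H^0(Y,L)$, which has dimension $h^0(Y,L)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multipliers on Surfaces}
\label{s:surfaces}

\noindent
We now apply the two lemmas to curves in the linear series $|2D|$. The Bertini
Theorem \cite[Th\'eor\`eme~6.3]{Jou} states that, in characteristic zero, a
general member of a basepoint-free linear series on a geometrically-integral
variety is geometrically integral, provided that the image of the associated
morphism has dimension at least $2$. When $D$ is free and $D^2>0$, this
applies to $|2D|$. Thus, there is a nonempty Zariski open subset
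$\Omega\subseteq H^0(X,2D)$ consisting of sections whose zero scheme is a
geometrically-integral curve.

\begin{theorem}
  \label{t:degree}
  Let $D$ and $E$ be divisors on $X$ such that $D$ is free, $D^2>0$, and
  $H^0(X,D+E)\neq0$. If
  \begin{equation}
    \label{eq:degree}
    h^0(X,D+E)\geqslant D\cdot(D+E)+2 \, ,
  \end{equation}
  then $E$ supports multipliers for $D$.
\end{theorem}

\begin{proof}
  Fix norms on $V:=H^0(X,D+E)$ and $H^0(X,2E)$, and consider the compact
  convex set
  \[
    K:=\conv\{a^2\mid a\in V,\ \|a\|=1\}\subset H^0(X,2D+2E) \, .
  \]
  Because $X(\RR)$ is Zariski dense, $K$ does not contain $0$. Hence, the cone
  $\RR_{\geqslant0}\,K$ of sums of squares is closed.

  Suppose first that $f\in\Omega$ is strictly positive on $X(\RR)$. Its zero
  scheme $Y$ has no real points, so neither does the normalization $C$ of $Y$.
  Let $\nu\colon C\to X$ be the induced morphism. The line bundle
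  $L:=\nu^*\sO_X(D+E)$ has degree $2D\cdot(D+E)$. If the compact convex set
  $\nu^*K\subset H^0(C,L^2)$ missed the origin, then some linear functional
  $\ell$ would be positive on it, giving $\ell\bigl((\nu^*a)^2\bigr)>0$ for
  all nonzero $a\in V$. In particular, $\nu^*$ would embed $V$ in $H^0(C,L)$,
  and Lemma~\ref{l:half} would yield $\dim V\leqslant D\cdot(D+E)+1$, contrary
  to \eqref{eq:degree}. Therefore, some $s\in K$ satisfies $\nu^*s=0$. As $Y$
  is reduced, $s$ vanishes on the scheme $Y$, which means that $s=fg$ for some
  $g\in H^0(X,2E)$. Since $s\neq0$, we have $g\neq0$.

  Now let $f\in H^0(X,2D)$ be any nonnegative section. As $D$ is free, the sum
  $\sigma$ of the squares of a basis of $H^0(X,D)$ is strictly positive, and
  so is $f+\varepsilon\sigma$ for all $\varepsilon>0$. In the Euclidean
  topology, $\Omega$ is dense, and the strictly positive sections form an open
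  set because $X(\RR)$ is compact. Hence, $f$ is a limit of strictly positive
  sections $f_j\in\Omega$. Each $f_j$ has a multiplier $g_j$, which we scale
  by a positive number so that $\|g_j\|=1$. Along a subsequence, the $g_j$
  converge to a nonzero section $g$, and $fg=\lim f_jg_j$ lies in the closed
  cone of sums of squares.
\end{proof}

To obtain the transfer theorem, it remains to check that its hypotheses force
\eqref{eq:degree}.

\begin{theorem}
  \label{t:transfer}
  Let $D$ and $E$ be divisors on $X$ such that $D$ is free, $D^2>0$, the sum
  $D+E$ is very ample, and $h^0(X,E-D)=h^1(X,D+E)=h^1(X,2E)=0$. If
  \begin{equation}
    \label{eq:coh}
    h^0(X,D+E)>1+\left\lceil
      \frac{h^0(X,2D+2E)-h^0(X,2E)-h^0(X,D+E)-h^1(X,E-D)}{2}\right\rceil ,
  \end{equation}
  then $E$ supports multipliers for $D$.
\end{theorem}

\begin{proof}
  Let $Y$ be the zero scheme of a section in $\Omega$. The line bundle
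  $L:=\sO_Y(D+E)$ is very ample of degree $2D\cdot(D+E)$. Set $v:=h^0(X,D+E)$,
  $w:=h^0(Y,L)$, and $u:=h^0(Y,L^2)$. By the vanishing hypotheses, the exact
  sequences
  \begin{gather*}
    0\longrightarrow\sO_X(E-D)\longrightarrow\sO_X(D+E)
      \longrightarrow L\longrightarrow0 \, ,\\
    0\longrightarrow\sO_X(2E)\longrightarrow\sO_X(2D+2E)
      \longrightarrow L^2\longrightarrow0
  \end{gather*}
  give $w=v+h^1(X,E-D)\geqslant v$ and $u=h^0(X,2D+2E)-h^0(X,2E)$. The
  numerator in \eqref{eq:coh} is thus $u-w$, and \eqref{eq:coh} says that
  $u-w\leqslant2v-4$. Applying Lemma~\ref{l:cast} to $Y_\CC$, we obtain
  \[
    \min\{\deg L,\,2w-3\}\leqslant u-w\leqslant2v-4 \, .
  \]
  Since $2w-3>2v-4$, it follows that $\deg L\leqslant2v-4$. This is
  \eqref{eq:degree}, so Theorem~\ref{t:degree} applies.
\end{proof}

The next example shows that the theorem fails if the hypothesis $D^2>0$ is
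dropped.

\begin{example}
  \label{e:counter}
  Let $B$ be a real elliptic curve with origin $o$, and choose a point
  $p\in B(\RR)$ that is not $2$-torsion. On the totally-real surface
  $X:=B\times\PP^1$, take divisors $D$ and $E$ with
  \[
    \sO_X(D)=\sO_B(3o)\boxtimes\sO_{\PP^1}
    \qquad\text{and}\qquad
    \sO_X(E)=\sO_B(p-o)\boxtimes\sO_{\PP^1}(1) \, .
  \]
  Line bundles of degree $3$ on $B$ are very ample, so $D$ is free and $D+E$
  is very ample, but $D^2=0$. For a line bundle $M$ on $B$ and $k\geqslant0$,
  the K\"unneth formula gives
  $h^i(X,M\boxtimes\sO_{\PP^1}(k))=(k+1)\,h^i(B,M)$. As $\sO_B(2p-2o)$ is a
  nontrivial line bundle of degree $0$, Riemann--Roch on $B$ yields the
  following dimensions.
  \[
    \begin{array}{c|cccc}
                 & E-D    & D+E   & 2E    & 2D+2E \\ \hline
      (\deg M,k) & (-3,1) & (3,1) & (0,2) & (6,2) \\
      h^0        & 0      & 6     & 0     & 18    \\
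      h^1        & 6      & 0     & 0     & 0
    \end{array}
  \]
  All three vanishing hypotheses hold, and \eqref{eq:coh} is the true
  inequality $6>1+\lceil(18-0-6-6)/2\rceil=4$. Yet $2E$ has no nonzero global
  section, so $E$ does not support multipliers for $D$.
\end{example}

What goes wrong is that each component of the curve costs its own point $q$.

\begin{remark}
  \label{r:pencil}
  Let $D$ be any free divisor, let $D+E$ be very ample, and suppose that a
  general member of $|2D|$ has $m$ irreducible components over $\CC$. Then $E$
  supports multipliers for $D$ whenever
  \[
    h^0(X,D+E)>D\cdot(D+E)+m \, .
  \]
  Indeed, the part of the Bertini Theorem asserting that a general member $Y$
  is reduced needs no assumption on the image. The normalization of $Y$ is a
  disjoint union of at most $m$ curves $C_j$ that are irreducible over $\RR$.
  On each $C_j$, choose $q_j$ and $h_j$ as in the proof of
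  Lemma~\ref{l:half}, using the restriction of $\ell$ to the summand
  $H^0(C_j,L^2)$. With $h:=(h_j)$, and with $\sum_jq_j$ in place of $q$, that
  proof gives $\dim V\leqslant\frac12\deg L+m$. The rest of the proof of
  Theorem~\ref{t:degree} is unchanged.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications to Lattice Polygons}
\label{s:toric}

\noindent
This section illustrates that \eqref{eq:degree} is also easier to check than
\eqref{eq:coh}; compare with \cite[Theorem~5.1]{BSSV}. For a convex lattice
polygon $P$, let $\#P$ and $\#P^\circ$ count the lattice points in $P$ and in
its interior.

\begin{corollary}
  \label{c:toric}
  Let $P$ and $Q$ be convex lattice polygons with $\#Q>\#P^\circ$, where $P$
  is $2$-dimensional and $Q$ may be a segment or a point. For every real
  Laurent polynomial $f$ with exponents in $2P$ that is nonnegative on
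  $(\RR^*)^2$, there is a nonzero Laurent polynomial $g$ with exponents in
  $2Q$ such that $fg$ is a sum of squares of Laurent polynomials with
  exponents in $P+Q$.
\end{corollary}

\begin{proof}
  Let $X$ be a nonsingular projective toric surface whose fan refines the
  normal fan of $P+Q$. The polygons $P$ and $Q$ define free divisors $D$ and
  $E$ on $X$, and $D^2>0$ is twice the area of $P$. Since the real torus is
  dense in $X(\RR)$, the polynomial $f$ is a nonnegative section of $2D$. The
  vanishing theorems of Demazure and Batyrev--Borisov
  \cite[Theorems~9.2.3 and 9.2.7]{CLS} give $\chi(D+E)=h^0(X,D+E)=\#(P+Q)$,
  $\chi(E)=\#Q$, $\chi(\sO_X)=1$, and $\chi(-D)=\#P^\circ$. By Riemann--Roch,
  \[
    h^0(X,D+E)-D\cdot(D+E)=\chi(E)-\chi(-D)+\chi(\sO_X)
    =\#Q-\#P^\circ+1\geqslant2 \, ,
  \]
  so Theorem~\ref{t:degree} applies.
\end{proof}

\begin{example}
  Let $\Delta:=\conv\{(0,0),(1,0),(0,1)\}$. For $d\geqslant2$, the polygons
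  $P=d\Delta$ and $Q=(d-2)\Delta$ satisfy
  $\#Q=\binom{d}{2}>\binom{d-1}{2}=\#P^\circ$, which gives Hilbert's
  multipliers of degree $2d-4$. The triangle $5\Delta$ has six interior
  lattice points and the trapezoid $\conv\{(0,0),(3,0),(2,1),(0,1)\}$ has
  seven lattice points, which gives the sextic multipliers for ternary forms
  of degree $10$ found in \cite[\S5]{BSSV}.

  Finally, take $P=3\Delta$ and let $Q$ be a point, so that $\#Q=\#P^\circ=1$.
  The conclusion now fails, because some nonnegative ternary sextics are not
  sums of squares~\cite{Hil88}. Hence, the constant $2$ in \eqref{eq:degree}
  cannot be replaced by $1$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{ACGH85}

\bibitem[ACGH85]{ACGH}
E.~Arbarello, M.~Cornalba, P.A.~Griffiths, and J.~Harris,
\emph{Geometry of algebraic curves, Vol.~I},
Grundlehren Math. Wiss. 267, Springer, 1985.

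\bibitem[BSSV24]{BSSV}
G.~Blekherman, R.~Sinn, G.G.~Smith, and M.~Velasco,
\emph{Nonnegativity certificates on real algebraic surfaces},
arXiv:2409.08834 (September 2024).

\bibitem[BSV19]{BSV19}
G.~Blekherman, G.G.~Smith, and M.~Velasco,
\emph{Sharp degree bounds for sum-of-squares certificates on projective
curves}, J. Math. Pures Appl. \textbf{129} (2019), 61--86.

\bibitem[CP26]{CP}
N.~Coleman and D.V.~Pasechnik,
\emph{The cases of Hilbert 17th Problem where a quadratic multiplier
suffices}, arXiv:2612.43148.

\bibitem[CLS11]{CLS}
D.A.~Cox, J.B.~Little, and H.K.~Schenck,
\emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[Hil88]{Hil88}
D.~Hilbert,
\emph{\"Uber die Darstellung definiter Formen als Summe von Formenquadraten},
Math. Ann. \textbf{32} (1888), 342--350.

\bibitem[Hil93]{Hil93}
D.~Hilbert, \emph{\"Uber tern\"are definite Formen},
Acta Math. \textbf{17} (1893), 169--197.

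\bibitem[Jou83]{Jou}
J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications},
Progr. Math. 42, Birkh\"auser, 1983.

\bibitem[Wit34]{Witt}
E.~Witt,
\emph{Zerlegung reeller algebraischer Funktionen in Quadrate. Schiefk\"orper
\"uber reellem Funktionenk\"orper},
J. Reine Angew. Math. \textbf{171} (1934), 4--11.

\end{thebibliography}

\end{document}
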